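# A direct proof of the layered expansion of the Arakelov Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Nicolussi proved that, near the boundary of moduli space, the Arakelov Green function has a layered expansion in terms of Green functions on hybrid curves. We give a short proof using only potential theory. The hybrid Green function is transplanted to the smooth surface, and the resulting defect is estimated by Green's formula. The required convergence of canonical measures is deduced from the extremal property of the Bergman kernel. No period matrices or variations of Hodge structures are used. The argument is uniform in both variables, applies to every boundary stratum, and gives an explicit error term.

## 1. Introduction

This paper concerns the Arakelov Green function of a Riemann surface that is about to acquire several nodes. Let $S$ be a compact Riemann surface of genus $g\ge1$. Let $\omega_1,\dots,\omega_g$ be holomorphic one-forms, orthonormal for $\|\omega\|^2=\frac i2\int_S\omega\wedge\bar\omega$. The *canonical measure* is
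$$\mu_S=\frac{i}{2g}\sum_{k=1}^g\omega_k\wedge\bar\omega_k .$$
With $\Delta=\frac1{\pi i}\partial\bar\partial$, the *Arakelov Green function* is determined by
$$\Delta\,\mathrm g_S(p,\cdot)=\delta_p-\mu_S,\qquad \int_S\mathrm g_S(p,\cdot)\,d\mu_S=0 .$$

**Question 1.1.** *How does $\mathrm g_S$ behave, up to an error tending uniformly to zero, when $S$ approaches a stable curve?*

A surface $S_t$ near a stable curve has one long neck for each node. Amini and Nicolussi sort the necks into layers according to their rates of growth, with total lengths $L_1\gg\dots\gg L_r$. The limit object is a *hybrid curve* $\Sigma$, built from Riemann surfaces and intervals, and it receives a *log map* $\psi\colon S_t\to\Sigma$. Green functions on $\Sigma$ have one component for each layer and one for the complex part. The main theorem of [AN22] answers Question 1.1 as follows.

**Theorem 1.2** (Amini–Nicolussi). *Suppose that $S_t$ converges tamely to a hybrid curve. Let $(\tilde{\mathrm g}_{t,1},\dots,\tilde{\mathrm g}_{t,r},\tilde{\mathrm g}_{t,\mathbb C})$ be the hybrid Green function of the measure $\psi_*\mu_{S_t}$. Then, uniformly in $p\neq y$,*
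$$\mathrm g_{S_t}(p,y)=\sum_{j=1}^rL_j\,\tilde{\mathrm g}_{t,j}(\psi p,\psi y)+\tilde{\mathrm g}_{t,\mathbb C}(\psi p,\psi y)-\varepsilon(p,y)+o(1),$$
*where $\varepsilon$ is an explicit term supported on the necks. Moreover, the components converge to those of the canonical Green function of the limit.*

We prove the precise form of this statement, Theorem 4.1, and the accompanying weak tameness, Corollary 4.3. The proof shows that the $o(1)$ is
$$O\Big(\sum_{j<r}\frac{L_{j+1}^2}{L_j}+\frac{(\log L_r)^2}{L_r}\Big).$$

### 1.1. Outline of the proof

We first replace the canonical measure by a measure supported away from the necks. The corresponding hybrid Green function can be copied to $S_t$ with cutoff functions. The copy solves the correct Poisson equation except for small charges at the ends of the necks.

The *harmonic arrangement* condition of [AN22] says that the charges belonging to layer $j$ cancel on each piece of the surface held together by the later layers. They have size about $L_{j+1}/L_j$, while a potential varies by about $L_{j+1}$ on such a piece. Green's formula therefore bounds their effect by $L_{j+1}^2/L_j$. This is done in Section 5.

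It remains to control the canonical measure. Its density is a maximum over forms of norm one, so it is easy to bound from above. The limiting upper bound has total mass one, which forces convergence. This is done in Section 6.

### 1.2. Comparison to earlier work

Wentworth [Wen91] treated a single node, and de Jong [dJ19] found the leading term in all one-parameter families. Faltings [Fal21] studied multiparameter degenerations in terms of metric graphs. Cao [Cao26] studies the height pairing of smooth forms in one-parameter families through small eigenvalues.

To our knowledge, the only previous proof of Theorem 1.2 is the one in [AN22]. It applies the nilpotent orbit theorem to biextensions, inverts degenerating block period matrices, and obtains uniformity by a case analysis on auxiliary marked curves. It also relies on the weak convergence of canonical measures from [AN20]; see [Shi20] for one-parameter families. We use none of these results. The theorem and all the hybrid notions are due to Amini and Nicolussi. So is Lemma 3.1(a), which we reprove.

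The closest antecedent of our method is the work of Grushevsky, Krichever and Norton [GKN19]. They construct real-normalized differentials on plumbed surfaces by correcting differentials on the components, with residues governed by a multi-scale Kirchhoff problem. They also prove a priori bounds on the currents. Here the correction is only estimated, and the poles may enter the necks.

Several other ingredients are borrowed. Cutoff constructions were used to bound Green functions by Merkl [Mer11]. The truncation in Lemma 5.1 is the standard device for elliptic equations with measure data [Sta65, BG89]. The passage from an upper bound to convergence in Proposition 6.2 is Scheffé's argument [Sch47].

### 1.3. Basic notations

The total variation of a measure $\sigma$ is $\|\sigma\|$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. Our normalization gives $\Delta(-\log|z|)=\delta_0$. On a metric graph, $\Delta f$ is the distribution $-f''$ on the open edges, and its mass at a vertex is minus the sum of the outgoing slopes. Unless stated otherwise, constants in $O(\cdot)$ depend only on the family fixed in Section 2.1.

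## 2. Preliminaries

This section recalls the setting of [AN22].

### 2.1. Adapted coordinates

Fix a stable curve $S_0$ of genus $g\geq 1$, with or without markings, and let $G=(V,E)$ be its dual graph. An edge is a pair $e=\{h,\bar h\}$ of half-edges, and loops are allowed. Notation attached to an edge is also used for its halves.

Adapted, or plumbing, coordinates [HK14] describe the versal family over a polydisc $B$ with coordinates $t=((t_e)_{e\in E},t')$. The normalized components $C_v$ vary holomorphically with $t'$. Each half-edge $h$ at $v$ gives a point $p_h\in C_v$ and a coordinate $z_h$ centred there, defined near the closure of $U_h=\{|z_h|<1\}$. These discs have disjoint closures and contain no markings.

To *plumb* $e$ is to replace $U_h\cup U_{\bar h}$ by the neck
$$W_e=\{z_hz_{\bar h}=t_e,\ |z_h|<1,\ |z_{\bar h}|<1\}.$$
Let $B^*$ be the locus where all $t_e\neq0$. For $t\in B^*$, plumbing all edges gives a smooth surface $S_t$, with canonical measure $\mu_t$ and Arakelov Green function $\mathrm g_t$. Put
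$$x_h=-\log|z_h|,\qquad \ell_e=-\log|t_e|,$$
so that $x_h+x_{\bar h}=\ell_e$ on $W_e$. The problem is local on moduli space, so we shrink $B$ until $t'$ stays in a compact polydisc and all $\ell_e\ge10$.

The *collar* of $h$ is $\{0<x_h<1\}$, and $\lambda_h$ is the uniform probability measure on the circle $\{x_h=0\}$. The *thick part* $Y_v=C_v\setminus\bigcup_h\{x_h\ge1\}$ embeds in every surface obtained by plumbing. We give the $C_v$ conformal metrics depending smoothly on $t'$. The surfaces $Y_v$ for different $t'$ are then uniformly bi-Lipschitz.

### 2.2. Hybrid curves and log maps

Let $\pi=(\pi_1,\dots,\pi_r)$ be an ordered partition of a nonempty subset $E_\pi\subseteq E$. For $t\in B^*$ set
$$L_j=\sum_{e\in\pi_j}\ell_e,\qquad L_{r+1}=1,\qquad l_e=\ell_e/L_j\quad(e\in\pi_j).$$
Plumbing only the edges outside $E_\pi$ gives a smooth, possibly disconnected, surface $X$. The hybrid curve $\Sigma$ is obtained from $X$ by joining $p_h$ to $p_{\bar h}$ with an interval $I_e$ of length $l_e$, for each $e\in E_\pi$. It depends only on
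$$\mathbf t=\operatorname{Log}_\pi(t)=\big((t_e)_{e\notin E_\pi},\,t',\,l\big),$$
and we write $\Sigma_{\mathbf t}$ when necessary. These points $\mathbf t$ form the *hybrid stratum* $D_\pi$.

For $1\le j\le r+1$, let $\Sigma_j$ be the union of $X$ and the intervals of $\pi_j,\dots,\pi_r$. For $j\le r$, the *graded minor* $\Gamma^j$ is the metric graph obtained from $\Sigma_j$ by collapsing each connected component of $\Sigma_{j+1}$ to a vertex. We put $\Gamma^{r+1}=X$.

For $e\in E_\pi$, divide the neck $W_e$ into
$$A_h=\{0<x_h<\log\ell_e\},\qquad A_{\bar h},\qquad B_e=W_e\setminus(A_h\cup A_{\bar h}).$$
The *log map* $\psi\colon S_t\to\Sigma$ is the identity outside these necks. It embeds $A_h$ in $U_h$ through $z_h$. It sends a point of $B_e$ to the point of $I_e$ at distance $x_h/L_j$ from $p_h$, where $e\in\pi_j$. We set $\tilde\mu_t=\psi_*\mu_t$.

Near a point $\mathbf s\in D_\pi$, we identify the curves $\Sigma_{\mathbf t}$ with $\Sigma_{\mathbf s}$ by a smooth trivialization. It is chosen to preserve the coordinates $z_h$ for $h\in E_\pi$, and to be affine on intervals. Densities on $\Sigma$ are taken with respect to area on $X$ and length on the intervals. We write $\|\sigma\|_{3/2}$ for the $L^{3/2}$ norm of the density of $\sigma$.

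### 2.3. Tame convergence

A point $t\in B^*$ *converges* to $\mathbf s\in D_\pi$ if $\operatorname{Log}_\pi(t)\to\mathbf s$ and $L_{j+1}/L_j\to0$ for $1\le j\le r$. It converges *tamely* if also $L_{j+1}^2/L_j\to0$. Our error term is
$$\eta=\eta_\pi(t)=\sum_{e\in E_\pi}\frac{R_e^2}{\ell_e},\qquad R_e=\log\ell_e+\sum_{e'\in E\setminus(\pi_1\cup\dots\cup\pi_j)}\ell_{e'}\quad(e\in\pi_j).$$
Note that $1/\ell_e\le\eta$ for $e\in E_\pi$.

The closure of $D_\pi$ consists of the strata whose partitions arise from $\pi$ by subdividing layers and appending new ones. Under tame convergence to any such stratum, $\ell_e\to\infty$ for $e\in E_\pi$, and $\ell_{e'}^2/\ell_e\to0$ for each $e'$ occurring in $R_e$. Hence
$$\eta_\pi(t)\to0\quad\text{if $t$ converges tamely to a point of }\overline{D_\pi}.\tag{2.1}$$

### 2.4. Canonical measures

By the Cauchy–Schwarz inequality, the *Bergman measure* $\frac i2\sum_k\omega_k\wedge\bar\omega_k$ of a compact surface has density
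$$\max_{\|\omega\|\le1}|\omega/dz|^2\tag{2.2}$$
in any local coordinate $z$. This includes genus zero, where the measure vanishes.

A *circulation* on $\Gamma^j$ is a family of complex numbers $(\alpha_h)_{h\in\pi_j}$ with $\alpha_{\bar h}=-\alpha_h$ and with sum zero at each vertex. Its norm is given by $\|\alpha\|^2=\sum_{e\in\pi_j}l_e|\alpha_e|^2$. The *Foster coefficient* $F_e$ is the sum of $l_e|\alpha_e|^2$ over an orthonormal basis of circulations. Equivalently,
$$F_e=\max_{\|\alpha\|\le1}l_e|\alpha_e|^2.\tag{2.3}$$

The *canonical measure* $\mu_{\mathbf t}$ on $\Sigma_{\mathbf t}$ is defined as follows: $g\mu_{\mathbf t}$ is the Bergman measure on $X$, and is uniform of mass $F_e$ on $I_e$. It is a probability measure. Indeed, if $\Sigma_j$ has $n_j$ components, then $\sum_{e\in\pi_j}F_e=b_1(\Gamma^j)=|\pi_j|-n_{j+1}+n_j$. These numbers add up to $|E_\pi|-n_{r+1}+1$, which is $g$ minus the total genus of $X$.

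### 2.5. Two classical facts

Besides elementary function theory and measure theory, we use the following.

**(F1)** *Sobolev–Poincaré inequality.* Let $Y$ be a compact connected Riemannian surface with smooth boundary. A Lipschitz function $w$ vanishing on at least half the area of $Y$ satisfies $\|w\|_{L^4}\le C_Y\|dw\|_{L^2}$.

**(F2)** Consider a smooth family of nonsingular compact Riemann surfaces with smooth conformal metrics. The Bergman density varies continuously. The Green kernel of $\Delta$ equals $-\log\operatorname{dist}(p,y)$ plus a continuous function of $p$, $y$ and the parameter.

## 3. Hybrid Poisson equation

We recall the equation introduced in [AN22] and prove the bounds that we need.

### 3.1. Existence and uniqueness

A *hybrid function* is a tuple $\mathbf f=(f_1,\dots,f_r,f_{r+1})$, where $f_j$ is a function on $\Gamma^j$. The first $r$ components are continuous. The last one, also written $f_{\mathbb C}$, may have logarithmic poles. Its value at $p_h$ means the *regularized value*, that is, the limit after subtracting the appropriate multiple of $x_h$.

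Each $f_j$ is regarded as a function on $\Sigma$: pull it back to $\Sigma_j$ and extend it affinely over the remaining intervals. For $h\in\pi_j$, let $c_h=c_h(\mathbf f)$ be the outgoing slope of $f_j$ along $I_h$ at $p_h$.

Let $\sigma$ be a measure of mass zero on $\Sigma$, consisting of finitely many atoms and an $L^{3/2}$ density. The *hybrid Poisson equation* for $\sigma$ is the system
$$\Delta f_j=\sigma_j\ \text{ on }\Gamma^j,\qquad \sigma_j=\sigma|_{\Sigma_j}+\sum_{h\in\pi_1\cup\dots\cup\pi_{j-1}}c_h\delta_{p_h}\qquad(1\le j\le r+1),\tag{3.1}$$
where $\sigma_j$ is pushed forward to $\Gamma^j$. The function $\mathbf f$ is *harmonically arranged* if
$$\sum_{h\in\pi_i,\ p_h\in K}\frac{f_j(p_{\bar h})-f_j(p_h)}{l_h}=0\tag{3.2}$$
for all $i<j\le r+1$ and every component $K$ of $\Sigma_{i+1}$.

Let $\xi_h$ be equal to $x_h$ on $U_h\setminus\{p_h\}$ and to zero elsewhere on $\Sigma$. Put $f^{\rm reg}_{\mathbb C}=f_{\mathbb C}-\sum_{h\in E_\pi}c_h\xi_h$.

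**Lemma 3.1.**

*(a) The system (3.1) has a harmonically arranged solution, unique up to adding a constant to each component.*

*(b) The slopes of $f_j$ on the intervals of $\pi_j$ are $O(\|\sigma\|)$.*

*(c) If $\sigma$ has no atoms, then the numbers $|c_h|$ and the oscillations of $f_1,\dots,f_r,f^{\rm reg}_{\mathbb C}$ on $\Sigma$ are at most $C\|\sigma\|_{3/2}$, with $C$ locally bounded on $D_\pi$.*

*Proof.* (a) Suppose that $\sigma_j$ has mass zero on each component of $\Sigma_j$, as it does for $j=1$. Then (3.1) determines $f_j$ on $\Sigma_j$ up to a locally constant function. For $j\le r$, the equation at the vertex given by a component $K$ of $\Sigma_{j+1}$ reads
$$-\sum_{h\in\pi_j,\ p_h\in K}c_h=\sigma_j(K).$$
This says that $\sigma_{j+1}(K)=0$, so the system can be solved successively.

Now fix $j$ and take $i=j-1,\dots,1$ in turn. Suppose $f_j$ is known on $\Sigma_{i+1}$ up to one constant per component. Condition (3.2) says that these constants minimize $\sum_{e\in\pi_i}(f_j(p_{\bar h})-f_j(p_h))^2/l_e$. This least squares problem determines them up to one constant per component of $\Sigma_i$. Since $\Sigma_1$ is connected, (a) follows.

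(b) On a connected metric graph, a solution of $\Delta f=\delta_a-\delta_b$ is piecewise affine. Its absolute slopes at the points of a generic level set $\{f=s\}$ add up to $(\delta_a-\delta_b)(\{f>s\})\le1$. By superposition, the slopes of $f_j$ on $\Gamma^j$ are at most $\|\sigma_j\|$. Induction on $j$ gives $\|\sigma_j\|=O(\|\sigma\|)$.

(c) Part (b) bounds the $c_h$, and the oscillation of $f_j$ on each component of $\Sigma_j$ for $j\le r$. On a component of $X$, the function $f_{\mathbb C}$ is, up to a constant, the integral of the Green kernel against $\sigma_{r+1}$. By (F2) this kernel is bounded in $L^3$, and with its pole at $p_h$ it differs from $\xi_h$ by a bounded function. Hölder's inequality therefore bounds the oscillation of $f_{\mathbb C}^{\rm reg}$ on each component of $X$. The least squares steps are linear and depend continuously on $l$, so the bounds extend to $\Sigma$. ∎

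### 3.2. Hybrid Green functions

Let $\mu$ be a probability measure on $\Sigma$ with $L^{3/2}$ density. Its *Green function* $\mathbf g_\mu(p,\cdot)$ is the harmonically arranged solution for $\sigma=\delta_p-\mu$ whose components have $\mu$-integral zero. Write $c_{\mu,h}(p)$ for its slopes $c_h$, and put
$$\mathrm g^{\rm reg}_{\mu,\mathbb C}(p,y)=\mathrm g_{\mu,\mathbb C}(p,y)-\sum_{h\in E_\pi}\big(c_{\mu,h}(p)\,\xi_h(y)+c_{\mu,h}(y)\,\xi_h(p)\big).$$

The construction in Lemma 3.1 consists of integrations against the Green kernels of the $\Gamma^j$, and of finite-dimensional linear maps. All of these vary continuously over $D_\pi$, and the kernels have at worst logarithmic singularities. This has two consequences.

First, away from its poles, $\mathbf g_\mu(p,\cdot)$ depends continuously on $\mathbf t\in D_\pi$, on $p\in X\setminus\{p_h\}_{h\in E_\pi}$, and on $\mu\in L^{3/2}$.

Second, solutions can be superposed. If $\nu$ is another such measure, then $\int\mathbf g_\nu(q,\cdot)\,d\mu(q)$ is the $\nu$-normalized solution for $\mu-\nu$. Therefore
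$$\mathbf g_\mu(p,y)=\mathbf g_\nu(p,y)-\int\mathbf g_\nu(q,y)\,d\mu(q)-\int\mathbf g_\nu(p,q)\,d\mu(q)+\iint\mathbf g_\nu\,d\mu\,d\mu .\tag{3.3}$$
The same identity holds for ordinary Green functions on $S_t$.

## 4. Asymptotics of the Arakelov Green function

We can now state the theorem precisely. For $p,y\in W_e$ put
$$\varepsilon_e(p,y)=\log|1-w|,$$
where $w$ is whichever of $z_h(y)/z_h(p)$ and $z_h(p)/z_h(y)$ has modulus at most one. This is symmetric in $p,y$ and does not depend on the choice of $h\in e$. The *correction term* is
$$\varepsilon(p,y)=\begin{cases}\varepsilon_e(p,y)&\text{if $p,y\in W_e$ for some $e\in E_\pi$, and $p$ or $y$ lies in $B_e$,}\\0&\text{otherwise.}\end{cases}$$

Let $\mathbf t=\operatorname{Log}_\pi(t)$. On $\Sigma_{\mathbf t}$, write $\tilde{\mathbf g}_t$ and $\tilde c_{t,h}$ for the Green function and slopes of $\tilde\mu_t$. Write $\mathbf g_{\mathbf t}$ and $c_{\mathbf t,h}$ for those of $\mu_{\mathbf t}$.

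**Theorem 4.1.** *Let $\pi$ be an ordered partition of a nonempty subset of $E$.*

*(i) For all $t\in B^*$ with $\eta_\pi(t)\le1$, and all $p\ne y$ in $S_t$,*
$$\mathrm g_t(p,y)=\sum_{j=1}^rL_j\,\tilde{\mathrm g}_{t,j}(\psi p,\psi y)+\tilde{\mathrm g}_{t,\mathbb C}(\psi p,\psi y)-\varepsilon(p,y)+O(\eta_\pi(t)).$$
*In particular, the error tends uniformly to zero when $t$ converges tamely to a point of $\overline{D_\pi}$.*

*(ii) If $t$ converges to $\mathbf s\in D_\pi$, then the differences*
$$\tilde{\mathrm g}_{t,j}-\mathrm g_{\mathbf t,j}\quad(1\le j\le r),\qquad \tilde{\mathrm g}^{\rm reg}_{t,\mathbb C}-\mathrm g^{\rm reg}_{\mathbf t,\mathbb C},\qquad \tilde c_{t,h}-c_{\mathbf t,h}$$
*tend to zero uniformly in their arguments on $\Sigma_{\mathbf t}$. In the second difference, the poles on the diagonal cancel.*

**Remark 4.2.** The two-variable theorem [AN22, Theorem 18.3] is the case $E_\pi=E$, with $\mathbf t=\mathbf s$ in (ii). The one-variable theorem [AN22, Theorem 18.1] is the case where $p$ is a marked point, for which $\varepsilon(p,\cdot)=0$.

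Three conventions need a comment.

- In [AN22] the correction term is set to zero in certain further ranges where $|w|\le\ell_e^{-1/2}$. This changes it by $O(\ell_e^{-1/2})=o(1)$.
- Some cases of the formula printed there show $1/w$ in place of $w$. The derivation there assumes $|w|<1$ and then appeals to symmetry, and we follow that reading.
- We choose the sign in $\mathrm g^{\rm reg}$ that removes the poles at the points $p_h$, which is its stated purpose there.

The theorem also has a formulation along the whole boundary. It refers to a continuous retraction $\operatorname{Log}$ of a neighbourhood of the hybrid boundary $\bigsqcup_\pi D_\pi$ onto that boundary, which changes only the lengths of necks. A particular retraction is chosen in [AN22]; the choice plays no role below.

Put $\mathcal R_\pi=\operatorname{Log}^{-1}(D_\pi)$. For $t\in\mathcal R_\pi\cap B^*$, stretching the intervals and necks linearly identifies $\Sigma_{\operatorname{Log}(t)}$ with $\Sigma_{\operatorname{Log}_\pi(t)}$, and identifies the log maps from $S_t$. The *pullback* of a hybrid function $\mathbf f$ to $S_t$ is $\sum_{j=1}^{r+1}L_j\,f_j\circ\psi$. The following is [AN22, Theorem 17.4].

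**Corollary 4.3** (Weak tameness). *Let $p_t$ be a marked section. There are hybrid functions $\mathbf f_t$ on $\Sigma_{\operatorname{Log}(t)}$ with the following properties.*

1. *At each boundary point $\mathbf t$, we have $\mathbf f_{\mathbf t}=\mathbf g_{\mathbf t}(p_{\mathbf t},\cdot)$.*
2. *Away from their poles, they vary continuously over each $\mathcal R_\pi$.*
3. *As $t\in B^*$ converges tamely to any boundary point, the difference between $\mathrm g_t(p_t,\cdot)$ and the pullback of $\mathbf f_t$ tends uniformly to zero.*

The proofs are completed in Section 7.

## 5. Green functions of a measure supported away from the necks

In this section we prove the analogue of Theorem 4.1(i) for a smooth probability measure $\nu$ on one of the $C_v$, supported outside all the closed discs $\overline{U_h}$. This measure lives both on $S_t$ and on $\Sigma$.

### 5.1. A uniform bound for potentials

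Write $a_v(u)$ for the mean of a function $u$ over $Y_v$.

**Lemma 5.1.** *Let $Z$ be $S_t$ or a component of $X$, and let $u\in L^1(Z)$ satisfy $\|\Delta u\|\le1$.*

*(a) If $Y_v\subset Z$, then $\int_{Y_v}|u-a_v(u)|=O(1)$.*

*(b) If $W_e\subset Z$, with $h$ at $v$ and $\bar h$ at $v'$, then*
$$\int u\,d\lambda_h=a_v(u)+O(1),\qquad a_v(u)-a_{v'}(u)=O(\ell_e).$$

*Proof.* (a) Smoothing by the heat kernel of a conformal metric on $Z$ converges in $L^1$ and does not increase $\|\Delta u\|$. So we may assume that $u$ is smooth.

Let $a$ be a median of $u$ on $Y_v$. For $s>0$ put $w=\min(\max(u-a,0),s)$. Then
$$\frac1{2\pi}\int_Z|dw|^2=\int_Zw\,\Delta u\le s .$$
By (F1), $\int_{Y_v}w^4=O(s^2)$. Hence $\{u>a+s\}\cap Y_v$ has area $O(s^{-2})$. The same argument applies to $-u$. Integrating over $s$ gives $\int_{Y_v}|u-a|=O(1)$, and in particular $a_v(u)=a+O(1)$.

(b) Let $\bar u(x)$ be the mean of $u$ on the circle $\{x_h=x\}$. It is continuous on $[0,\ell_e]$, and $-\bar u''$ is the push-forward of $\Delta u|_{W_e}$ under $x_h$. So $\bar u'$ varies by at most $1$.

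On $[0,1]$, the function $\bar u-a_v(u)$ is thus within $1$ of an affine function, and it is $O(1)$ in $L^1$ by (a). Hence $\bar u(0)=a_v(u)+O(1)$, and $\bar u'=O(1)$ on all of $(0,\ell_e)$. Likewise $\bar u(\ell_e)=a_{v'}(u)+O(1)$. ∎

### 5.2. The defect of the hybrid solution

Assume $\eta\le1$ and fix $p\in S_t$. Put
$$\mathbf f=\mathbf g_\nu(\psi p,\cdot),\qquad f=\sum_{j=1}^{r+1}L_jf_j .$$
By Lemma 3.1(b), $c_h=O(1)$. On $X$ the function $f-f_{\mathbb C}$ is locally constant, so $\|\Delta(f|_X)\|=O(1)$. Thus the bounds of Lemma 5.1 apply to $f|_X$.

For $h\in E_\pi$, define $\phi_h$ by
$$f=f(p_h)+c_hx_h+\phi_h\qquad\text{on }U_h.\tag{5.1}$$
Then $\phi_h(p_h)=0$ and $\Delta\phi_h=[p\in A_h]\,\delta_p$. Through $z_h$, we also view $\phi_h$ as a function on $W_e$.

For $e\in\pi_j$, rescale $I_e$ by $L_j$, so that it is parametrized by $x_h\in[0,\ell_e]$. Let $f_e$ be $f|_{I_e}$ in this parameter. The point $\psi p$ never lies in the part $0\le x_h<\log\ell_e$ of $I_e$. Therefore
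$$f_e(x_h)=f(p_h)+(c_h+m_h)\,x_h\qquad(0\le x_h\le\log\ell_e),\tag{5.2}$$
where
$$m_h=\frac{f_{>j}(p_{\bar h})-f_{>j}(p_h)}{\ell_e}=-m_{\bar h},\qquad f_{>j}=\sum_{i>j}L_if_i .$$
The numbers $m_h$ measure the mismatch between (5.1) and (5.2). Harmonic arrangement gives
$$\sum_{h\in\pi_j,\ p_h\in K}m_h=0\qquad\text{for every component $K$ of }\Sigma_{j+1}.\tag{5.3}$$

**Lemma 5.2.** *The following estimates are uniform in $p$.*

*(a) Let $h\in e\in E_\pi$ be a half-edge at $v$. Then $f(p_h)=a_v(f)+O(\log\ell_e)$, and*
$$\phi_h=-[p\in A_h]\,\varepsilon_e(p,\cdot)+O(1/\ell_e)\quad\text{on }W_e\setminus A_h .$$
*In particular, $\phi_h=O(1/\ell_e)$ on $A_{\bar h}$.*

*(b) We have $\sum_{e\in E_\pi}|m_e|R_e=O(\eta)$.*

*Proof.* (a) The function
$$H=f-c_hx_h+[p\in A_h]\log|z_h-z_h(p)|$$
is harmonic on $U_h$. By Lemma 5.1(a), $H-a_v(f)$ is $O(1)$ in $L^1$ of the collar. The mean value property bounds it on the circle $|z_h|=2/3$, and the maximum principle bounds it inside. Thus $H(p_h)=a_v(f)+O(1)$, and $H-H(p_h)=O(|z_h|)$ for $|z_h|\le1/2$. Now
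$$f(p_h)=H(p_h)+[p\in A_h]\,x_h(p),\qquad \phi_h=H-H(p_h)-[p\in A_h]\log\Big|1-\frac{z_h}{z_h(p)}\Big| .$$
We have $x_h<\log\ell_e$ on $A_h$, and $|z_h|\le1/\ell_e$ on $W_e\setminus A_h$. This gives the first two claims. For the last one, if $p\in A_h$, then $|z_h/z_h(p)|\le\ell_e^2\exp(-\ell_e)\le1/\ell_e$ on $A_{\bar h}$.

(b) Put $Q_j=\sum_{e\in\pi_j}\ell_em_e^2$. By Cauchy–Schwarz,
$$\sum_{e\in\pi_j}|m_e|R_e\le\sqrt{Q_j\,\eta}.$$
So it suffices to prove $Q_j=O(\eta)$, which we do by descending induction on $j$.

Let $e'$ be an edge outside $\pi_1\cup\dots\cup\pi_j$, with ends $v,v'$. We claim that $a_v(f)-a_{v'}(f)=O(\ell_{e'})$. If $e'\notin E_\pi$, this is Lemma 5.1(b). Otherwise $m_{e'}=O(1)$ by induction, so $f_{e'}$ has slopes $O(1)$ by Lemma 3.1(b), and the claim follows from (a).

Let $K$ be a component of $\Sigma_{j+1}$. Its thick parts are connected by such edges $e'$, and $f-f_{>j}$ is constant on $K$. By (a), there is therefore a number $b_K$ with
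$$f_{>j}(p_h)=b_K+O(R_h)\qquad(h\in\pi_j,\ p_h\in K).$$
Using the definition of $m_h$ and then (5.3), we get
$$Q_j=-\sum_{h\in\pi_j}m_h\,f_{>j}(p_h)=O\Big(\sum_{e\in\pi_j}|m_e|R_e\Big)=O\big(\sqrt{Q_j\,\eta}\,\big).$$
Hence $Q_j=O(\eta)$. ∎

### 5.3. Transplanting to the smooth surface

Let $k_t$ be the ordinary Green function of $S_t$ for the measure $\nu$. It is symmetric.

**Proposition 5.3.** *If $\eta\le1$, then for all $p\ne y$ in $S_t$,*
$$k_t(p,y)=\sum_{j=1}^{r+1}L_j\,\mathrm g_{\nu,j}(\psi p,\psi y)-\varepsilon(p,y)+O(\eta).$$

*Proof.* Keep the notation of Section 5.2, so that the sum is $f(\psi y)$. Fix a smooth function $\chi\colon\mathbb R\to[0,1]$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Define $\Phi$ on $S_t$ by $\Phi=f$ outside the necks of $E_\pi$, and on each such neck $W_e$ by
$$\Phi=f_e(x_h)+\chi(x_{\bar h})\,\phi_h+\chi(x_h)\,\phi_{\bar h}-[p\in B_e]\,\chi(x_h)\chi(x_{\bar h})\,\varepsilon_e(p,\cdot).$$
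By (5.1) and (5.2), on $A_h$ this reads
$$\Phi=f\circ\psi+m_hx_h+\chi(x_h)N_h,\qquad N_h=\phi_{\bar h}-[p\in B_e]\,\varepsilon_e(p,\cdot).\tag{5.4}$$

On the collar of $h$, the function $N_h$ is harmonic and has mean zero on each circle $\{x_h=\text{const}\}$. It is also $O(1/\ell_e)$ there. This follows from Lemma 5.2(a) and, when $p\in B_e$, from the bound $|w|\le3/\ell_e$ in the definition of $\varepsilon_e$.

*Step 1: the values of $\Phi$.* Consider $\Phi-f\circ\psi+\varepsilon(p,\cdot)$. It vanishes outside the necks of $E_\pi$. On $A_h$ it equals
$$m_hx_h+\phi_{\bar h}-(1-\chi(x_h))N_h ,$$
and on $B_e$ it equals
$$\phi_h+\phi_{\bar h}+[p\in A_h\cup A_{\bar h}]\,\varepsilon_e(p,\cdot).$$
Both expressions are $O(\eta)$ by Lemma 5.2. It thus suffices to show that $\Phi(y)=k_t(p,y)+O(\eta)$.

*Step 2: the Laplacian of $\Phi$.* If $p\in B_e$, then $\Delta f_e(x_h)$ is the uniform probability measure $\lambda$ on the circle through $p$. Moreover,
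$$-\varepsilon_e(p,\cdot)=-\log|z_h-z_h(p)|+\log\max(|z_h|,|z_h(p)|)$$
has Laplacian $\delta_p-\lambda$. The two contributions add up to $\delta_p$. If $p\notin B_e$, then $f_e(x_h)$ is harmonic on $W_e$.

By (5.4), near the circle $\{x_h=0\}$ we have $\Phi=f\circ\psi+m_h\max(x_h,0)$, and $\Delta\max(x_h,0)=-\lambda_h$. Altogether,
$$\Delta\Phi=\delta_p-\nu-\sum_{h\in E_\pi}m_h\lambda_h+\sum_{h\in E_\pi}\tau_h ,$$
where $\tau_h=\Delta(\chi(x_h)N_h)$ on the collar of $h$, extended by zero. The measure $\tau_h$ is supported in a fixed compact part of the collar. It has mass zero, since the circle means of $N_h$ vanish. It has density $O(1/\ell_h)$, by the interior gradient estimate for harmonic functions.

*Step 3: Green's formula.* Let $u=k_t(y,\cdot)$, so that $\|\Delta u\|\le2$. Since $\int\Phi\,d\nu=0$,
$$\Phi(y)=\int u\,\Delta\Phi=k_t(y,p)-\sum_hm_h\int u\,d\lambda_h+\sum_h\int u\,d\tau_h .$$
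For $h$ at $v$, Lemma 5.1(a) gives $\int u\,d\tau_h=\int(u-a_v(u))\,d\tau_h=O(1/\ell_h)$.

By Lemma 5.1(b), for each component $K$ of $\Sigma_{j+1}$ there is a number $b'_K$ with
$$\int u\,d\lambda_h=b'_K+O(R_h)\qquad(h\in\pi_j,\ p_h\in K).$$
The numbers $b'_K$ cancel by (5.3). The sum involving the $m_h$ is therefore $O(\sum_e|m_e|R_e)$, which is $O(\eta)$ by Lemma 5.2(b). ∎

**Corollary 5.4.** *Hybrid Green functions are symmetric.*

*Proof.* By (3.3) it suffices to treat $\mathbf g_\nu$. Fix $\Sigma_{\mathbf t}$ and two distinct points $p,y$ of it, neither being an attachment point $p_h$. Take $t\in\operatorname{Log}_\pi^{-1}(\mathbf t)$ with $L_j=n^{3^{r-j}}$ for $j\le r$. For large $n$, both points lie in the image of $\psi$. As $k_t$ and $\varepsilon$ are symmetric, Proposition 5.3 gives
$$\sum_{j=1}^{r+1}L_j\big(\mathrm g_{\nu,j}(p,y)-\mathrm g_{\nu,j}(y,p)\big)\longrightarrow0\qquad(n\to\infty).$$
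So every coefficient vanishes.

The attachment points are covered by continuity along the closed intervals. This is clear in the second variable. In the first variable, when the pole reaches $p_h$, the slope $c_h$ drops by one and $\sigma$ acquires an atom at $p_h$. These two changes cancel in the later equations of (3.1). ∎

## 6. Degeneration of the canonical measure

This section provides the information on $\mu_t$ needed to pass from $k_t$ to $\mathrm g_t$.

### 6.1. An upper bound on the necks

For a holomorphic one-form $\omega$ on $S_t$, let $\alpha_h(\omega)$ be the coefficient of $dz_h/z_h$ in its Laurent expansion on $W_e$. Thus $\alpha_{\bar h}=-\alpha_h$. Put
$$\kappa_e=\max_{\|\omega\|\le1}2\pi\ell_e|\alpha_h(\omega)|^2 .$$
Let $\beta$ be the density of $g\mu_t$ on $W_e$ with respect to $dx_h\,d\theta/2\pi$, where $\theta=\arg z_h$.

**Lemma 6.1.**

*(a) We have $\sum_e2\pi\ell_e|\alpha_e(\omega)|^2\le\|\omega\|^2$. In particular, $\kappa_e\le1$.*

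*(b) On $W_e$, we have $\sqrt\beta\le\sqrt{\kappa_e/\ell_e}+O(|z_h|+|z_{\bar h}|)$.*

*(c) Uniformly in $p$, we have $\int|\varepsilon(p,\cdot)|\,d\mu_t=O(\eta)$.*

*Proof.* Write $\omega=\big(\alpha_h+\sum_{n\ge1}(a_nz_h^n+b_nz_{\bar h}^n)\big)\,dz_h/z_h$. By Parseval's identity,
$$\frac i2\int_{W_e}\omega\wedge\bar\omega=2\pi\ell_e|\alpha_h|^2+\pi\sum_{n\ge1}\frac{1-|t_e|^{2n}}n\big(|a_n|^2+|b_n|^2\big).$$
This proves (a). It also gives $|a_n|,|b_n|\le\sqrt n$ when $\|\omega\|\le1$. By (2.2), this proves (b) outside the two collars. On the collars, $\beta=O(1)$ by (2.2) and the mean value inequality, which suffices for (b) there.

For (c), let $p,q\in W_e$ with one of them in $B_e$, and put $d=|x_h(p)-x_h(q)|$. Then $|z_h(q)|$ and $|z_{\bar h}(q)|$ are at most $\exp(d)/\ell_e$. So (b) gives
$$\beta(q)=O(1/\ell_e)\cdot\Big(1+\exp(d)\big(|z_h(q)|+|z_{\bar h}(q)|\big)\Big).$$
The mean of $\big|\log|1-w|\big|$ over the circle $|w|=\exp(-d)$ is $O(\exp(-d))$. Hence the integral in (c) is at most
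$$O(1/\ell_e)\int_0^{\ell_e}\big(\exp(-|x-x_h(p)|)+\exp(-x)+\exp(x-\ell_e)\big)\,dx=O(1/\ell_e).\qquad∎$$

### 6.2. Convergence in norm

**Proposition 6.2.** *If $t\in B^*$ converges to $\mathbf s\in D_\pi$, then $\|\tilde\mu_t-\mu_{\mathbf s}\|_{3/2}\to0$.*

*Proof.* We argue along a sequence, and allow constants to depend on $\mathbf s$. Let $\rho_t$ and $\rho$ be the densities of $\tilde\mu_t$ and $\mu_{\mathbf s}$. We show that the $\rho_t$ have a common majorant in $L^{3/2}$, and that $\limsup\rho_t\le\rho$ almost everywhere.

This is enough. Dominated convergence then gives $\int\max(\rho_t-\rho,0)\to0$. Both measures have mass one, so $\rho_t\to\rho$ in $L^1$. The majorant upgrades this to convergence in $L^{3/2}$.

*The majorant.* On $X\setminus\bigcup_{h\in E_\pi}U_h$, the densities are bounded by (2.2) and the mean value inequality. On $A_h$ we have $|z_h|>1/\ell_e$ and $|z_{\bar h}|\le|z_h|$. So Lemma 6.1(b) gives
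$$\rho_t=O\Big(1+\frac1{\ell_e|z_h|^2}\Big)=O\Big(\frac1{|z_h|}\Big).$$
On the rest of $U_h$ we have $\rho_t=0$, and $1/|z_h|$ lies in $L^{3/2}(U_h)$.

On $B_e$, both $|z_h|$ and $|z_{\bar h}|$ are at most $1/\ell_e$, so $\ell_e\beta\le\kappa_e+O(\ell_e^{-1/2})$. Hence
$$g\,l_e\,\rho_t\le\kappa_e+o(1)\qquad\text{uniformly on }I_e.\tag{6.1}$$
In particular, the densities are bounded on the intervals.

*The upper limit on $X$.* Fix $q\in X\setminus\{p_h\}_{h\in E_\pi}$, and choose forms $\omega_t$ on $S_t$ attaining the maximum (2.2) at $q$. By Montel's theorem, any subsequence has a further subsequence converging locally uniformly on the punctured surface. The limit is holomorphic for the complex structure of $\mathbf s$, and it has norm at most one by Fatou's lemma. Being square integrable, it extends holomorphically over the points $p_h$. Now (2.2) on $X$ gives $\limsup\rho_t(q)\le\rho(q)$.

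*The upper limit on the intervals.* Let $e\in\pi_j$. By (6.1), we must show that $\limsup\kappa_e\le F_e$. Choose $\omega_t$ attaining $\kappa_e$, and put $\gamma_h=\sqrt{2\pi L_j}\,\alpha_h(\omega_t)$. Then $\kappa_e=(\ell_e/L_j)|\gamma_e|^2$, and Lemma 6.1(a) gives
$$\sum_{e'\in E}\frac{\ell_{e'}}{L_j}\,|\gamma_{e'}|^2\le1 .$$
So $\gamma$ is bounded on $\pi_j$ and tends to zero on $\pi_1\cup\dots\cup\pi_{j-1}$.

A component $K$ of $\Sigma_{j+1}$ corresponds to a subsurface of $S_t$. It is bounded by the circles $\{x_h=0\}$ with $h\in\pi_1\cup\dots\cup\pi_j$ and $p_h\in K$. By Stokes' theorem, the corresponding $\gamma_h$ add up to zero. Every limit point of $\gamma|_{\pi_j}$ is therefore a circulation on $\Gamma^j$ of norm at most one. Now (2.3) gives the claim. ∎

## 7. Tameness of the Arakelov Green function: Proofs of Theorem 4.1 and Corollary 4.3

### 7.1. Proof of Theorem 4.1(i)

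Apply to both sides of Proposition 5.3 the operation
$$k(p,y)\longmapsto k(p,y)-\int k(q,y)\,d\mu_t(q)-\int k(p,q)\,d\mu_t(q)+\iint k\,d\mu_t\,d\mu_t .$$
It turns $k_t$ into $\mathrm g_t$. Since $\tilde\mu_t=\psi_*\mu_t$, formula (3.3) shows that it turns $\mathrm g_{\nu,j}(\psi p,\psi y)$ into $\tilde{\mathrm g}_{t,j}(\psi p,\psi y)$. It changes $\varepsilon$ by $O(\eta)$, by Lemma 6.1(c), and it multiplies the bound on the error by at most four. This proves the expansion. The last assertion follows from (2.1). ∎

### 7.2. Proof of Theorem 4.1(ii)

Let $\mathbf u$ be the harmonically arranged solution for $\tilde\mu_t-\mu_{\mathbf t}$, normalized by $\int\mathbf u\,d\mu_{\mathbf t}=0$. By (3.3) and Corollary 5.4,
$$\tilde{\mathbf g}_t(p,y)-\mathbf g_{\mathbf t}(p,y)=-\mathbf u(p)-\mathbf u(y)+\int\mathbf u\,d\tilde\mu_t .$$
It follows that $\tilde c_{t,h}(p)-c_{\mathbf t,h}(p)=-c_h(\mathbf u)$ for every $p$, and hence
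$$\tilde{\mathrm g}^{\rm reg}_{t,\mathbb C}(p,y)-\mathrm g^{\rm reg}_{\mathbf t,\mathbb C}(p,y)=-u^{\rm reg}_{\mathbb C}(p)-u^{\rm reg}_{\mathbb C}(y)+\int u_{\mathbb C}\,d\tilde\mu_t .$$

The measure $\mu_{\mathbf t}$ varies continuously over $D_\pi$, by (F2) and (2.3). So Proposition 6.2 gives $\|\tilde\mu_t-\mu_{\mathbf t}\|_{3/2}\to0$. By Lemma 3.1(c), the numbers $c_h(\mathbf u)$ and the oscillations of $u_1,\dots,u_r,u^{\rm reg}_{\mathbb C}$ tend to zero.

The integrals of $\xi_h$ against $\mu_{\mathbf t}$ and $\tilde\mu_t$ are bounded, by Hölder's inequality. The normalization of $\mathbf u$ then shows that $u_1,\dots,u_r,u^{\rm reg}_{\mathbb C}$ tend uniformly to zero, and that $\int\mathbf u\,d\tilde\mu_t\to0$. This proves all three assertions. ∎

### 7.3. Proof of Corollary 4.3

On the boundary, define $\mathbf f_{\mathbf t}$ by (1). For $t\in\mathcal R_\pi\cap B^*$, put $\mathbf f_t=\tilde{\mathbf g}_t(p_t,\cdot)$, formed with the partition $\pi$.

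The underlying measures, $\tilde\mu_t$ on $\mathcal R_\pi\cap B^*$ and $\mu_{\mathbf t}$ on $D_\pi$, vary continuously in $L^{3/2}$ over $\mathcal R_\pi$. On each of the two parts this follows from (F2) and the definitions. For the passage from the first part to the second, it is Proposition 6.2. The continuity noted in Section 3.2 now gives (2).

For (3), let $t$ converge tamely to a boundary point $\mathbf s$. There are finitely many partitions, so we may assume that $t$ stays in one region $\mathcal R_\pi$. Then $\mathbf s=\lim\operatorname{Log}(t)$ lies in $\overline{D_\pi}$. Since $\varepsilon(p_t,\cdot)=0$, the claim follows from Theorem 4.1(i). ∎
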